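\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}

\title[The pp conjecture over finitely generated fields]{On the pp conjecture for spaces of orderings of finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
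\maketitle

\noindent{\small{\sc Abstract.} Marshall's pp conjecture is a local-global principle for positive primitive formulas in a space of orderings. It is known to hold for $\Q(x)$ and to fail for function fields of real conics over $\Q$ without rational points. We decide it for every formally real finitely generated field. For an elliptic curve over $\Q$ it holds exactly when each real component contains a rational point. For curves over number fields we also determine the obstruction attached to an individual formula, and classify the spaces of orderings of their function fields up to isomorphism.}

\section{Introduction}

Let $K$ be a formally real field, $X_K$ the set of its orderings and $G_K$ the quotient of $K^*$ by the nonzero sums of squares. Taking signs, we view $G_K$ as a group of functions $X_K\to\{\pm1\}$. The pair $(X_K,G_K)$ is the space of orderings of $K$ (see \cite{mbook}). A {\em subspace} is a nonempty subset of $X_K$ defined by requiring a family of elements of $G_K$ to be positive.

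For $a,b\in G_K$ the relation $a\in D(1,b)$ says that $a$ is positive wherever $b$ is. A {\em positive primitive formula}, or pp formula, with parameters $a_1,\dots,a_m\in G_K$ is a formula
$$
\Phi:\qquad \exists\, t_1,\dots,t_n\quad \bigwedge_{j=1}^{l}\ p_j\in D(1,q_j),
$$
where the $p_j$ and $q_j$ are, up to sign, products of some of the $t_i$ and $a_i$. We say that $\Phi$ holds on a subset $Y\subset X_K$ if there are $t_1,\dots,t_n\in G_K$ satisfying these conditions at every ordering in $Y$. Marshall asked in \cite{mopen} whether a pp formula that holds on every finite subspace must hold on the whole space. A positive answer, which would extend his isotropy theorem for quadratic forms to arbitrary systems of conditions, has become known as the {\em pp conjecture}.

Dickmann, Marshall and Miraglia \cite{dmm} proved the conjecture for $K=\Q(x)$. The first counterexamples are due to G\l adki and Marshall, who showed that it fails for the function field of a conic over $\Q$ with real points but no rational point \cite{gm1}, and later for $\R(x,y)$ \cite{gm2}. As far as we know, no criterion was available for curves of positive genus, not even for elliptic curves over $\Q$.

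We settle the question for all finitely generated fields. To state the answer, suppose first that $K$ is finitely generated of transcendence degree 1 over $\Q$. Let $C$ be the smooth projective integral $\Q$-curve with function field $K$. It need not be geometrically connected, so curves over all number fields are included. The set $C(\R)$ is a finite disjoint union of circles; call $\Pi$ the set of these. For a closed point $P$ of $C$ we write $P(\R)$ for the set of real points lying over it. Counting the points of $P(\R)$ on each circle modulo 2 defines a homomorphism
$$
\delta:\pic C\to \F_2^{\Pi},
$$
because a rational function changes sign an even number of times along a circle. We set
$$
V_K:=\coker\delta .
$$
Denote by $\kappa:C(\R)\to V_K$ the map sending a point to the class of the basis vector indexed by its circle, and by $\Sigma_K\subset V_K$ the image of $\kappa$.

\begin{theo}\label{main}
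Let $K$ be a formally real finitely generated field of transcendence degree $d$ over $\Q$. The pp conjecture holds for $(X_K,G_K)$ in the following cases, and in no other:
\begin{enumerate}
\item[(a)] $d=0$;
\item[(b)] $d=1$ and $V_K=0$.
\end{enumerate}
\end{theo}

The essential case is $d=1$. There we prove more in Proposition \ref{obstruction}: for every curve and every pp formula, finitely many reciprocity conditions with values in $V_K$ account for all failures of the local-global principle. Our counterexamples use a variant of the two-quantifier formula of \cite{gm1}. The case $d\geq 2$ is deduced by passing to a residue field with the help of a result of Astier and Tressl \cite{at}, a reduction that also goes back to G\l adki and Marshall.

The Picard group of an elliptic curve is generated by rational points, whence:

\begin{cor}\label{elliptic}
For an elliptic curve $E$ over $\Q$ the pp conjecture holds for $\Q(E)$ if and only if every connected component of $E(\R)$ contains a rational point.
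\end{cor}

In Section 3 we show that the same invariant governs the entire space of orderings.

\begin{theo}\label{classif}
Let $K$ and $K'$ be formally real finitely generated fields of transcendence degree $1$ over $\Q$. Their spaces of orderings are isomorphic if and only if there is a group isomorphism $V_K\to V_{K'}$ carrying $\Sigma_K$ onto $\Sigma_{K'}$.
\end{theo}

In particular, the fields in case (b) of Theorem \ref{main} all have the same space of orderings as $\Q(x)$, whatever the genus and the number of real components. The final section gives examples and describes $V_K$ in terms of the Brauer group of $C$.

\section{Positive primitive formulas}

This section is devoted to Theorem \ref{main}. Until its proof, $K$ has transcendence degree 1 and $C$ is the associated curve.

An {\em arc} is a nonempty connected open proper subset of one of the circles of $C(\R)$. For an arc or a circle $I$ we write $\kappa(I)$ for the value of $\kappa$ on $I$. Each point $\xi\in C(\R)$ is the centre of two half-branches $\xi^+,\xi^-$. By a {\em sign pattern} we mean a locally constant map $\varepsilon$ from the complement of a finite subset of $C(\R)$ to $\{\pm1\}^n$, two such maps being identified if they agree outside a finite set. It takes a well-defined value on each half-branch, and its {\em jump} at $\xi$ is $\varepsilon(\xi^+)\varepsilon(\xi^-)\in\{\pm1\}^n$.

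An element $f\in K^*$ defines a sign pattern $\sgn f$ with $n=1$. Its jump equals $(-1)^{v_P(f)}$ at all points of $P(\R)$, and is trivial at real points lying over the generic point of $C$. In particular, every half-branch defines an ordering of $K$. The converse is standard:

\begin{lem}\label{orderings}
Every ordering of $K$ is defined by a half-branch.
\end{lem}

\begin{proof}
Fix an ordering. To a finite family of positive elements of $K$ attach the subset of $C(\R)$ where they are all defined and positive. By the Artin--Lang theorem (\cite{bcr}, Chapter 4) these subsets are nonempty, and they are stable under finite intersections. By compactness their closures have a common point $\xi$. Each subset has finitely many connected components, and therefore contains $\xi^+$ or $\xi^-$. Stability under intersection shows that one of these two half-branches is contained in all of them. It defines the given ordering.
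\end{proof}

Choose a closed point $\infty$ of $C$ without real points, for instance one lying above $x^2+1=0$ for a finite morphism $C\to\PP^1_\Q$. The curve $U:=C\setminus\{\infty\}$ is affine and $U(\R)=C(\R)$.

\begin{lem}\label{approx}
For a line bundle $L$ on $U$ the group $H^0(U,L)$ is dense, for the $C^1$ topology, in the space of $C^\infty$ sections of the real line bundle induced by $L$ on $C(\R)$.
\end{lem}

\begin{proof}
Embed $U$ in an affine space over $\Q$. A $C^\infty$ function on the compact submanifold $U(\R)$ extends to the ambient space, so by the Weierstrass theorem it is a $C^1$ limit of polynomials with rational coefficients. Now let $s_1,\dots,s_r\in H^0(U,L)$ generate $L$. Using a partition of unity, write a given section as $\sum\varphi_is_i$ with $C^\infty$ functions $\varphi_i$, and approximate each $\varphi_i$.
\end{proof}

The next lemma is a version over $\Q$ of a theorem of Witt \cite{witt} on real curves.

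\begin{lem}\label{signs}
A sign pattern $\varepsilon$ with values in $\{\pm1\}$ is of the form $\sgn f$ with $f\in K^*$ if and only if the set of points where it has a nontrivial jump is a finite, possibly empty, union of sets $P(\R)$.
\end{lem}

\begin{proof}
We have already seen that the condition is necessary. Conversely, suppose that the jumps occur exactly at the real points of a reduced effective divisor $D$ on $U$. Pick a $C^\infty$ function on $C(\R)$ with sign $\varepsilon$, having simple zeros at these points and no other zero. It is a nowhere vanishing section of the real line bundle induced by $\calo_U(-D)$. Any $f\in H^0(U,\calo_U(-D))$ close enough to this section satisfies $\sgn f=\varepsilon$, and such an $f$ exists by Lemma \ref{approx}.
\end{proof}

By definition of $V_K$ every closed point $P$ satisfies
\begin{equation}\label{recip}
\sum_{\xi\in P(\R)}\kappa(\xi)=0.
\end{equation}
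The key fact is that there is no other constraint on the position of $P(\R)$.

\begin{lem}\label{points}
Let $I_1,\dots,I_r$ be pairwise disjoint arcs with $r\geq1$ and $\sum\kappa(I_i)=0$. There is a closed point $P$ such that $P(\R)$ consists of exactly $r$ points, one in each $I_i$.
\end{lem}

\begin{proof}
By assumption there is $L\in\pic C$ such that $\delta(L)$ records the parity of the number of arcs on each circle. The real line bundle induced by $L$ is trivial on a circle if and only if the corresponding coordinate of $\delta(L)$ vanishes. It therefore has a $C^\infty$ section with one simple zero in each $I_i$ and no other zero. This property is open for the $C^1$ topology, so by Lemma \ref{approx} it is shared by an element of $H^0(U,L)$. Let $D$ be its divisor on $U$.

For large $N$ the line bundle $\calo_C(D+N\infty)$ is globally generated. As $\Q$ is infinite, it has a section not vanishing at any point of the support of $D+N\infty$. We thus obtain a finite morphism $u:C\to\PP^1_\Q$ whose fibre over $0$ is $D+N\infty$. The induced map $C(\R)\to\PP^1(\R)$ has exactly $r$ points above $0$, one in each $I_i$, and is a local diffeomorphism at each of them. By compactness of $C(\R)$, its fibre over every $c$ close enough to $0$ again consists of one point in each $I_i$.

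Since $C$ is integral, Hilbert's irreducibility theorem shows that the $c\in\Q$ for which $u^{-1}(c)$ is a single closed point are dense in $\R$ (\cite{lang}, Chapter 9, \S2). Take $P=u^{-1}(c)$ for such a $c$ close to $0$.
\end{proof}

Consider now a pp formula $\Phi$ with $n$ quantifiers, and represent its parameters by $a_1,\dots,a_m\in K^*$. Fix a finite set $\calp$ of closed points containing the zeros and poles of the $a_i$, large enough for $Z:=\bigcup_{P\in\calp}P(\R)$ to meet every circle. The connected components of $C(\R)\setminus Z$ are arcs on which the $a_i$ have constant signs. On such a component $I$ the conditions in $\Phi$ thus amount to requiring the vector of signs of $(t_1,\dots,t_n)$ to lie in a certain subset $S_I\subset\{\pm1\}^n$.

Call a sign pattern $\varepsilon$ with values in $\{\pm1\}^n$ a {\em topological solution} of $\Phi$ if it takes its values in $S_I$ on each component $I$, and for each $P\in\calp$ has the same jump at all points of $P(\R)$. For $\gamma\in\{\pm1\}^n$ different from the identity, set
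$$
\ob_\gamma(\varepsilon):=\sum_{\xi}\kappa(\xi)\in V_K,
$$
the sum being taken over the finitely many points where $\varepsilon$ has jump $\gamma$.

\begin{prop}\label{obstruction}
Let $\Phi$ be a pp formula as above.
\begin{enumerate}
\item If $\Phi$ holds on every finite subspace of $X_K$, it has a topological solution.
\item The formula $\Phi$ holds on $X_K$ if and only if it has a topological solution $\varepsilon$ with $\ob_\gamma(\varepsilon)=0$ for all $\gamma\neq1$.
\end{enumerate}
\end{prop}

\begin{proof}
For a closed point $P$ with $P(\R)\neq\emptyset$ let $X_P$ be the finite set of orderings defined by the half-branches centred in $P(\R)$. These are the orderings for which all elements of $1+\mathfrak m_P$ are positive, so $X_P$ is a subspace. Under the assumption of (1) we find for each such $P\in\calp$ a tuple $t_P\in (K^*)^n$ satisfying the conditions of $\Phi$ on $X_P$.

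Each component $I$ of $C(\R)\setminus Z$ has two ends, which are half-branches centred in $Z$. To an end centred in $P(\R)$ assign the value of $\sgn t_P$ on it; this is an element of $S_I$. Cut $I$ into two arcs at an arbitrary point, and let $\varepsilon$ be constant on each, equal to the value assigned to the corresponding end. At the points of $P(\R)$ the jump of $\varepsilon$ is that of $\sgn t_P$, which depends only on $P$. This proves (1).

If $t\in (K^*)^n$ satisfies the conditions of $\Phi$ on $X_K$, then $\varepsilon=\sgn t$ is a topological solution. The set of points where it has a given jump $\gamma\neq 1$ is a finite union of sets $P(\R)$, so $\ob_\gamma(\varepsilon)=0$ by (\ref{recip}).

Conversely, let $\varepsilon$ be a topological solution with all $\ob_\gamma(\varepsilon)=0$. Denote by $Z_\gamma$ the set of points {\em outside} $Z$ where $\varepsilon$ has jump $\gamma$. The points of $Z$ with jump $\gamma$ form a union of sets $P(\R)$, so (\ref{recip}) gives $\sum_{\xi\in Z_\gamma}\kappa(\xi)=0$. Surround the points of $\bigcup_{\gamma\neq1}Z_\gamma$ by pairwise disjoint arcs not meeting $Z$. For each $\gamma\neq1$ with $Z_\gamma\neq\emptyset$, Lemma \ref{points} yields a closed point $P_\gamma$ having one real point in each of the arcs around $Z_\gamma$ and no other real point. Inside each arc, move the jump of $\varepsilon$ to this real point.

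The resulting pattern $\varepsilon'$ still takes values in $S_I$ on each $I$, and now for {\em every} closed point $P$ it has the same jump at all points of $P(\R)$. It has no nontrivial jump at the remaining points. Lemma \ref{signs}, applied to each coordinate, gives $t\in(K^*)^n$ with $\sgn t=\varepsilon'$. By Lemma \ref{orderings} the conditions of $\Phi$ are satisfied by $t$ at every ordering.
\end{proof}

It remains to see that each nonzero class $\kappa(\Omega)$ is detected by a formula.

\begin{prop}\label{counter}
Let $\Omega$ be a circle of $C(\R)$ with $\kappa(\Omega)\neq0$. There are $a_1,a_2,a_3\in K^*$ such that the formula
\begin{equation}\label{formula}
\exists\, t_1,t_2\quad t_1\in D(1,a_1)\ \wedge\ t_2\in D(1,a_2)\ \wedge\ -t_1t_2\in D(1,-a_3)
\end{equation}
holds on every finite subset of $X_K$ but does not hold on $X_K$.
\end{prop}

\begin{proof}
Orient $\Omega$, and write $(\xi,\xi')$ for the arc running from $\xi$ to $\xi'$. Two disjoint arcs $I,I'\subset\Omega$ satisfy $\kappa(I)+\kappa(I')=0$. By Lemmas \ref{points} and \ref{signs} there are thus $\xi\in I$, $\xi'\in I'$ and a function in $K^*$ whose sign pattern is negative on $(\xi,\xi')$ and positive on the rest of $C(\R)$. Applying this remark three times, we find distinct points $\xi_1,\dots,\xi_6$ in cyclic order on $\Omega$ and functions $a_1,a_2,a_3$ whose sign patterns are negative exactly on
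$$
(\xi_1,\xi_4),\qquad(\xi_3,\xi_6),\qquad(\xi_2,\xi_5),
$$
respectively. Formula (\ref{formula}) then asks that $t_1$ be negative only within $(\xi_1,\xi_4)$, that $t_2$ be negative only within $(\xi_3,\xi_6)$, and that they have opposite signs on $(\xi_2,\xi_5)$.

Given finitely many orderings, represent them by half-branches and choose an arc $J$ whose closure lies in $(\xi_3,\xi_4)$ and contains none of their centres. By the same remark there is $t_1$ negative exactly on an arc running from a point of $(\xi_1,\xi_2)$ to a point of $J$, and $t_2$ negative exactly on an arc running from a point of $J$ to a point of $(\xi_5,\xi_6)$. The first two conditions hold everywhere, and the third holds outside the closure of $J$. So (\ref{formula}) holds on the given finite set.

Suppose now that $t_1,t_2\in K^*$ satisfy the three conditions at all orderings. Let $D$ be the sum of the closed points where both have odd valuation. The real points of $D$ are the points where $t_1$ and $t_2$ both change sign. By the first two conditions they lie in $[\xi_1,\xi_4]\cap[\xi_3,\xi_6]=[\xi_3,\xi_4]$. By the third, they are exactly the points of $(\xi_2,\xi_5)$ where $t_1$ changes sign. But $t_1$ is negative on $(\xi_2,\xi_3)$, since $t_2$ is positive there, whereas $t_1$ is positive on $(\xi_4,\xi_5)$. Hence $D$ has an odd number of real points, all on $\Omega$, and (\ref{recip}) gives $\kappa(\Omega)=0$, a contradiction.
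\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d=0$ the set $X_K$ is finite and there is nothing to prove. Suppose $d=1$. If $V_K=0$, the conjecture holds by Proposition \ref{obstruction}. Otherwise some circle has nonzero class, as these classes generate $V_K$, and Proposition \ref{counter} gives a counterexample.

Assume $d\geq2$. We first construct a valuation of $K$ with a suitable residue field. Let $W$ be a smooth integral affine $\Q$-variety with function field $K$. By the Artin--Lang theorem it has a closed point with formally real residue field. Taking $d-1$ members of a regular system of parameters at this point, we obtain a smooth integral locally closed curve in $W$ having real points. Apply Lemma \ref{points} to its smooth compactification and to two disjoint arcs on the same circle that avoid the points at infinity. This produces a closed point of $W$ whose residue field $k$ has exactly two real embeddings.

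The exceptional divisor of the blowup of this point has function field $k(x_1,\dots,x_{d-1})$. Composing its valuation with those defined by $x_2,\dots,x_{d-1}$, we get a valuation $v$ of $K$ with value group $\Z^{d-1}$ and residue field $F=k(x_1)$. The $\Q$-curve $\PP^1_k$ has two real circles, and the two coordinates of $\delta$ are both given by the degree over $k$ modulo 2. So $V_F\neq0$, and Proposition \ref{counter} provides parameters $a_1,a_2,a_3\in F^*$. Lift them to units for $v$.

Let $X_v\subset X_K$ be the subspace where all elements of $1+\mathfrak m_v$ are positive. Each ordering in $X_v$ induces an ordering of $F$, the sign of a unit being that of its residue. Lifting solutions from $F$ to units, we see that (\ref{formula}) holds on every finite subset of $X_v$. On the other hand, the value group being free, the residue map on units extends to a homomorphism $\rho:K^*\to F^*$. For each ordering of $F$, the elements $f$ with $\rho(f)>0$ are the positive elements of an ordering in $X_v$. Thus $\rho$ would carry a solution of (\ref{formula}) on $X_v$ to a solution on $X_F$, and there is none.

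The pp conjecture therefore fails for the subspace $X_v$. By (\cite{at}, Proposition 6), if the conjecture holds for a space of orderings, it holds for all its subspaces. Hence it fails for $X_K$.
\end{proof}

\section{Classification of spaces of orderings}

Here we prove Theorem \ref{classif}, keeping the notation of the previous section for fields of transcendence degree 1. Recall that an isomorphism between spaces of orderings $(X,G)$ and $(X',G')$ is a bijection $X\to X'$ that identifies $G'$ with $G$ by composition.

We begin by recovering the pair $(V_K,\Sigma_K)$ from $(X_K,G_K)$. A {\em four-element fan} is a set of four distinct orderings on which the product of the values of each element of $G_K$ is $1$.

\begin{lem}\label{fans}
The four-element fans of $X_K$ are the sets $\{\xi^+,\xi^-,\eta^+,\eta^-\}$, where $\xi$ and $\eta$ are distinct real points of the same closed point.
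\end{lem}

\begin{proof}
By Lemma \ref{approx} an element of $K$ can be given arbitrary nonzero signs at finitely many points of $C(\R)$. Consequently each ordering has a unique centre, and in a four-element fan each centre occurs an even number of times. A real point is the centre of two orderings if it lies over a closed point, and of one otherwise. So a four-element fan is of the form $\{\xi^\pm,\eta^\pm\}$ with $\xi\in P(\R)$ and $\eta\in Q(\R)$ distinct. The product of the signs of $f\in K^*$ on such a set is $(-1)^{v_P(f)+v_Q(f)}$, which equals $1$ for all $f$ exactly when $P=Q$.
\end{proof}

If $P$ has at least two real points, the lemma shows that $X_P$ is the union of all four-element fans through any one of its elements. The family of these sets $X_P$ thus depends only on the isomorphism class of $(X_K,G_K)$. The same is then true of the subset $H\subset G_K$ formed by those $h$ for which the number of orderings in $X_P$ where $h=-1$ is divisible by 4, for every $P$ with at least two real points.

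\begin{lem}\label{recover}
The set $H$ consists of the sign patterns $\chi\circ\kappa$, where $\chi$ runs through the characters $V_K\to\{\pm1\}$.
\end{lem}

\begin{proof}
The pattern $\chi\circ\kappa$ has no jumps, so it belongs to $G_K$ by Lemma \ref{signs}. By (\ref{recip}) it is negative at an even number of points of each $P(\R)$, and hence lies in $H$.

Conversely, let $h\in H$, and let $I_1,\dots,I_r$ be pairwise disjoint arcs on which $h$ is constant and such that $\sum\kappa(I_i)=0$. We claim that $\prod h(I_i)=1$. Replacing $I_1$ by three disjoint subarcs, we may assume $r\geq2$. The claim then follows from the definition of $H$, applied to a closed point given by Lemma \ref{points}. The case of two arcs on the same circle shows that $h$ is constant on each circle, so that it defines a character of $\F_2^\Pi$. The general case shows that this character is trivial on the image of $\delta$.
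\end{proof}

For the other implication we isolate the properties of $C(\R)$ that matter. Let $V$ be a finite $\F_2$-vector space and $\Sigma\subset V$ a nonempty subset. A {\em configuration of type} $(V,\Sigma)$ is a finite disjoint union of circles $M$, together with a locally constant surjection $\kappa:M\to\Sigma$ and a countable family of pairwise disjoint nonempty finite subsets of $M$, called blocks, subject to two conditions:
\begin{enumerate}
\item[(i)] the sum of $\kappa$ over each block is zero;
\item[(ii)] given pairwise disjoint arcs $I_1,\dots,I_r$ with $r\geq1$ and $\sum\kappa(I_i)=0$, some block consists of exactly $r$ points, one in each $I_i$.
\end{enumerate}
Let $G_M$ be the group of $\{\pm1\}$-valued sign patterns on $M$ whose set of nontrivial jumps is a finite union of blocks, and $X_M$ the set of characters of $G_M$ defined by half-branches.

By (\ref{recip}) and Lemma \ref{points}, the nonempty sets $P(\R)$ make $M=C(\R)$ a configuration of type $(V_K,\Sigma_K)$. For this configuration $(X_M,G_M)=(X_K,G_K)$, by Lemmas \ref{orderings} and \ref{signs}.

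\begin{prop}\label{unique}
Up to isomorphism, the pair $(X_M,G_M)$ depends only on the type of the configuration $M$.
\end{prop}

\begin{proof}
We first reduce to the case where $M$ has a single circle above each element of $\Sigma$. Suppose that $\kappa$ takes the same value on two distinct circles. By (ii) there is a block $\{\xi,\eta\}$ with one point on each. Cut the two circles open at $\xi$ and $\eta$, and glue the end $\xi^+$ to $\eta^-$ and the end $\eta^+$ to $\xi^-$. The two circles merge into one. Declare that the two gluing points form a block, and keep all the other blocks.

The result is a configuration of the same type: condition (i) is clear, and to check (ii) we may shrink the arcs so that they avoid the gluing points. The half-branches and the sign patterns of the two configurations correspond bijectively. At the modified block, membership in $G_M$ requires, both before and after the operation, that the product of the values on $\xi^+,\xi^-,\eta^+,\eta^-$ be $1$. Nothing changes elsewhere, so the pair $(X_M,G_M)$ is unaffected. Repeating the operation achieves the reduction.

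Now let $M$ and $M'$ be two configurations of type $(V,\Sigma)$ with one circle above each element of $\Sigma$, and orient all circles. Call a {\em partial matching} a bijection from a finite union of blocks of $M$ to a finite union of blocks of $M'$ that maps blocks onto blocks, commutes with $\kappa$ and preserves the cyclic order on each circle.

A partial matching can be extended to any further block $B$ of $M$. Indeed, it is the restriction of an orientation-preserving homeomorphism $\psi:M\to M'$ commuting with $\kappa$. Surround the points of $\psi(B)$ by small pairwise disjoint arcs avoiding the points already matched. By (i) for $M$ and (ii) for $M'$ there is a block $B'$ of $M'$ consisting of one point in each of these arcs. Matching each point of $B$ with the point of $B'$ in the corresponding arc gives the extension. The same holds with the roles of $M$ and $M'$ reversed.

Enumerate the blocks on both sides and extend alternately in the two directions, starting from the empty matching. We obtain a bijection between the union of the blocks of $M$ and that of $M'$, which preserves blocks and cyclic orders. Both unions are dense, as one sees by applying (ii) to two disjoint subarcs of a given arc. The bijection therefore extends to a homeomorphism $M\to M'$ inducing a bijection on blocks. This homeomorphism identifies $(X_M,G_M)$ with $(X_{M'},G_{M'})$.
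\end{proof}

\begin{proof}[Proof of Theorem \ref{classif}]
The condition is sufficient by Proposition \ref{unique}. Since $\Sigma_K$ generates $V_K$, Lemma \ref{recover} identifies $V_K$ with the character group of $H$, and $\Sigma_K$ with the set of characters of $H$ given by orderings. As $H$ is determined by $(X_K,G_K)$, the condition is also necessary.
\end{proof}

\section{Examples and Complements}

For conics over $\Q$ with real points, the results of \cite{dmm} and \cite{gm1} say that the pp conjecture is equivalent to the existence of a rational point. Our first two examples show that both implications break down in genus one.

\begin{ex}
Consider the elliptic curves
$$
E_1:\ y^2=x(x^2+3x+1),\qquad E_2:\ y^2=x(x^2+4x+1)
$$
over $\Q$. Each has two real components, the bounded one being the locus $x<0$. The point $(-1,1)$ lies on $E_1$, so the conjecture holds for $\Q(E_1)$ by Corollary \ref{elliptic}.

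If $(x,y)$ is a rational point of $E_2$ with $x<0$, the equation shows that $x$ has even valuation at every prime. Thus $x=-u^2/w^2$ with coprime integers $u,w$, and $4u^2w^2-u^4-w^4$ must be a square. But this integer is congruent to 2 or 3 modulo 4. Hence the conjecture fails for $\Q(E_2)$, although $E_2$ has rational points. Here $(V_K,\Sigma_K)=(\F_2,\{0,1\})$.
\end{ex}

\begin{ex}
If $C(\R)$ is a single circle and $C$ has a closed point of odd degree over $\Q$, then $V_K=0$. This applies to Selmer's cubic $3x^3+4y^3+5z^3=0$, which has no rational point. It also applies to the curves $y^2=x^{2g+1}+1$ of arbitrary genus $g$. Their function fields satisfy the pp conjecture, and their spaces of orderings are isomorphic to that of $\Q(x)$.
\end{ex}

\begin{ex}
Let $k$ be a number field with $r\geq1$ real embeddings and $K=k(x)$. Then $V_K$ is the quotient of $\F_2^r$ by the vector $(1,\dots,1)$. The conjecture thus holds if and only if $r=1$, and different values of $r$ give non-isomorphic spaces of orderings.

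For $r=2$ the invariant is $(\F_2,\{1\})$. The same invariant arises from the curve $y^2=3-x^{2g+2}$ over $\Q$ for every $g\geq0$. Indeed, its real locus is a single circle. In an extension of $\Q_3$ of odd degree the element $3$ has odd valuation and $-1$ is not a square, so the curve has no point there, even at infinity. All its closed points therefore have even degree and $\delta=0$. We obtain counterexamples in every genus, all with the same space of orderings as $\Q(\sqrt2)(x)$.
\end{ex}

In view of Theorem \ref{classif} it is natural to raise the following realization problem, which we leave open.

\begin{question}
Let $V$ be a finite $\F_2$-vector space and $\Sigma$ a nonempty generating subset. Is $(V,\Sigma)$ isomorphic to $(V_K,\Sigma_K)$ for some $K$?
\end{question}

We close by relating $V_K$ to the Brauer group. Let $k$ be the algebraic closure of $\Q$ in $K$, so that $C$ is a geometrically connected curve over $k$. For a place $v$ of $k$ write $C_v=C\times_kk_v$. Let $B\subset\br C$ be the subgroup of classes that vanish in $\br C_v$ for all finite $v$, and $B_0\subset B$ the subgroup of those that vanish for all $v$.

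\begin{prop}
Evaluation at real points induces an injection
$$
B/B_0\hookrightarrow\Hom(V_K,\Z/2\Z).
$$
It is bijective if the Jacobian of $C$ has finite Tate--Shafarevich group over $k$. In that case the pp conjecture holds for $K$ if and only if $B=B_0$.
\end{prop}

\begin{proof}
The evaluation of $\alpha\in B$ is constant on each circle of $C(\R)$, and so defines a linear form on $\F_2^\Pi$. For a closed point $P$ the class $\alpha(P)\in\br k(P)$ is trivial at all finite places. By the reciprocity law its invariants at the real places add up to zero, which means that the linear form factors through $V_K$. By a theorem of Witt \cite{witt}, a Brauer class on a smooth projective real curve that vanishes at all real points is trivial. The kernel of the map is therefore $B_0$.

Assume the Tate--Shafarevich group is finite. For finite $v$ let $A_v$ be the profinite group $\varprojlim_n\pic(C_v)/n$. For infinite $v$ let $A_v$ be the finite quotient of $\pic C_v$ by the norms from the complexified curve. By results of Saito \cite{saito} and Colliot-Th\'el\`ene \cite{ct} (see also \cite{wittenberg}, \S1.1), the Brauer--Manin pairing gives an exact sequence of profinite groups
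$$
\varprojlim_n\pic(C)/n\to\prod_vA_v\to\Hom(\br C,\Q/\Z).
$$
A character $\chi$ of $V_K$ defines a continuous character of the middle term: we take it to be trivial on $A_v$ for finite $v$, and to send a real point $\xi$ to $\chi(\kappa(\xi))$. By (\ref{recip}) it vanishes on the image of the first map. By exactness and Pontryagin duality it is given by pairing with some $\alpha\in\br C$. For finite $v$ the class $\alpha$ is orthogonal to $\pic C_v$, and hence vanishes in $\br C_v$ by Lichtenbaum's duality theorem \cite{licht}. Thus $\alpha$ lies in $B$ and maps to $\chi$. The last assertion now follows from Theorem \ref{main}.
\end{proof}

\end{document}
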